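\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsthm,amssymb,amsmath,accents,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bivec}[1]{\accentset{\leftrightarrow}{#1}}
\newcommand{\dchi}{\vec{\chi}}
\newcommand{\mad}{\mathrm{mader}_{\vec{\chi}}}
\newcommand{\madg}[1]{\mathrm{mader}^{(#1)}_{\vec{\chi}}}
\newcommand{\tw}{\mathrm{tw}}

\title{Dichromatic number, digirth and forced subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the dichromatic number needed to force a given subdivision in digraphs without short directed cycles. Our first main result determines its order of magnitude for subdivided complete digraphs. For all $g\ge k\ge 2$, the least dichromatic number which forces, in digraphs of digirth at least $g$, a subdivision of the complete digraph on $t$ vertices with all paths of length at least $k$ is $\Theta(t^2)$. The implied constants depend on neither $g$ nor $k$. For a general digraph the threshold is at most linear in its size, and this is attained by expanders. The best published bound was exponential.

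Our second main result is a construction of digraphs with arbitrarily large digirth, dichromatic number $k+1$ and treewidth $2k$, which is the least possible. It disproves a conjecture of Picasarri-Arrieta and Rambaud, and shows that Mader's theorem on subdivisions in graphs of large girth has no analogue for digirth and dichromatic number.
\end{abstract}

\section{Introduction}
Haj\'os conjectured that chromatic number $t$ forces a subdivision of $K_t$. This is far from true: Erd\H{o}s and Fajtlowicz~\cite{EF} showed that chromatic number $\Omega(t^2/\log t)$ is needed. The upper bound $O(t^2)$ follows from the work of Bollob\'as and Thomason~\cite{BT} and of Koml\'os and Szemer\'edi~\cite{KS}, and Liu and Luo~\cite{LL} have very recently closed the gap by proving the bound $O(t^2/\log t)$.

The examples of Erd\H{o}s and Fajtlowicz are dense. Once short cycles are forbidden, only the degrees of the graph to be subdivided matter.
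\begin{theorem}[Mader~\cite{Mader98}]\label{thm:madergirth}
For every graph $F$ of maximum degree $\Delta\ge3$ there is $g$ such that every graph of girth at least $g$ and minimum degree at least $\Delta$ contains a subdivision of $F$.
\end{theorem}
In particular, chromatic number $\Delta+1$ suffices. K\"uhn and Osthus~\cite{KO} went on to prove Haj\'os' conjecture for all graphs of girth at least $186$.

This paper concerns the corresponding questions for digraphs. The \emph{dichromatic number} $\dchi(D)$, introduced by Neumann-Lara~\cite{NL}, is the least number of colors in an \emph{acyclic coloring} of $D$, that is, a vertex-coloring with no monochromatic directed cycle. The \emph{Mader number} $\mad(F)$ is the least $r$ such that every digraph $D$ with $\dchi(D)\ge r$ contains a subdivision of $F$. Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{ACHLMT} proved that it is finite, with a bound exponential in the number of arcs. Gishboliner, Steiner and Szab\'o~\cite{GSS} determined it for orientations of cacti, bioriented forests and tournaments of order $4$. They also asked for its growth on the complete digraphs $\bivec{K}_t$, and conjectured a quadratic upper bound. M\'esz\'aros and Steiner~\cite{MS} obtained a linear bound for subcubic digraphs.

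The role of short cycles was taken up by Picasarri-Arrieta and Rambaud~\cite{PR}. The \emph{digirth} of a digraph is the length of a shortest directed cycle. Define $\madg{g}(F)$ in the same way as $\mad(F)$, but with $D$ restricted to digraphs of digirth at least $g$. Let $F^{[k]}$ be obtained from $F$ by replacing every arc with a directed path of length $k$. Thus a subdivision of $F^{[k]}$ is a subdivision of $F$ all of whose paths have length at least $k$. We trivially have $\mad(F^{[k]})\ge (k-1)a(F)$, where $a(F)$ is the number of arcs, but large digirth removes the dependence on $k$.
\begin{theorem}[\cite{PR}]\label{thm:PR}
For every non-empty digraph $F$ and every $k\ge1$,
$$\madg{k}(F^{[k]})\le \tfrac13\left(4^{a(F)+1}v(F)-1\right).$$
\end{theorem}
The same authors proposed two stronger statements. The first says that at large digirth long paths come for free. The second is a directed counterpart of Theorem~\ref{thm:madergirth}.
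\begin{conjecture}[\cite{PR}]\label{conj:free}
For every digraph $F$ and every $k$ there is $g$ with $\madg{g}(F^{[k]})\le\mad(F)$.
\end{conjecture}
\begin{conjecture}[\cite{PR}]\label{conj:degree}
There is a function $f$ such that for every digraph $F$ of maximum degree $\Delta$ there is $g$ with $\madg{g}(F)\le f(\Delta)$.
\end{conjecture}

\subsection{Our results.}
Our first main result gives the correct order of magnitude for subdivided complete digraphs, uniformly in the path length and the digirth.
\begin{theorem}\label{thm:main1}
For all $t\ge8$ and $g\ge k\ge2$,
$$\frac{t^2}{64}<\madg{g}\big(\bivec{K}_t^{[k]}\big)\le 768\,t^2 .$$
\end{theorem}
Each inequality is a special case of a general one. The upper bound holds for all digraphs, under the digirth assumption of Theorem~\ref{thm:PR}.
\begin{theorem}\label{thm:upper}
For every digraph $F$ and every $k\ge1$,
$$\madg{k}(F^{[k]})\le 24\,v(F)+768\,a(F)+1.$$
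\end{theorem}
For $k\le2$ the digirth assumption is void, so the ordinary Mader number is covered as well. What matters for us is that the bound does not depend on $k$, and that no digirth, however large, improves its order. Let $h(G)$ denote the \emph{isoperimetric number} of a graph $G$: the largest $h$ such that at least $h|X|$ edges leave each set $X$ with $|X|\le v(G)/2$.
\begin{theorem}\label{thm:lower}
Let $G$ be a regular graph on $n$ vertices with $h(G)\ge4$. Then for all $g$ and all $k\ge2$,
$$\madg{g}\big(\bivec{G}^{[k]}\big)>\frac{h(G)\,n}{32}.$$
\end{theorem}
As $h(K_t)\ge t/2$, Theorems~\ref{thm:upper} and~\ref{thm:lower} together imply Theorem~\ref{thm:main1}. More generally, they match up to a constant factor whenever $G$ is $d$-regular with $h(G)\ge\max\{4,\Omega(d)\}$.

A graph of treewidth $w$ and sufficiently large girth is $3$-colorable. Our second main result shows that, in contrast, forbidding short directed cycles at bounded treewidth gains nothing over forbidding digons.
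\begin{theorem}\label{thm:main2}
For all $k\ge1$ and $g\ge3$ there is a digraph of digirth at least $g$, dichromatic number $k+1$ and treewidth $2k$. Every digraph of digirth at least $3$ and treewidth less than $2k$ has dichromatic number at most $k$.
\end{theorem}
For instance, there are digraphs of arbitrarily large digirth and dichromatic number $3$ whose underlying graphs have no $K_6$-minor, while planar digraphs of digirth $4$ are $2$-colorable~\cite{LM}. The same digraphs refute Conjecture~\ref{conj:degree} in two ways.
\begin{corollary}\label{cor:degree}
Conjecture~\ref{conj:degree} is false. More precisely, for every $g$ the following hold.
\begin{enumerate}[(i)]
\item Every digraph $F$ satisfies $\madg{g}(F)>\tw(F)/2$. Hence $\madg{g}(F)=\Theta(v(F))$ for orientations of cubic expanders.
\item If $P$ is the path on $(K+1)!$ vertices, then $\madg{g}(\bivec{P})>K$.
\end{enumerate}
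\end{corollary}
Finally, the lower bound of Erd\H{o}s and Fajtlowicz survives at every digirth, even if nothing is required of the lengths of the paths. So the theorem of K\"uhn and Osthus has no analogue for digirth either.
\begin{theorem}\label{thm:plain}
For all sufficiently large $t$ and all $g$, we have $\madg{g}(\bivec{K}_t)> t^2/(700\log_2 t)$.
\end{theorem}

We do not determine the order of $\mad(\bivec{K}_t)$ itself, where a factor of $\log t$ remains, and we do not decide Conjecture~\ref{conj:free}. Theorem~\ref{thm:main1} ties these two questions together, as we explain in Section~\ref{sec:open}.

Section~\ref{sec:prelim} collects the tools we need from undirected graph theory. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. Section~\ref{sec:towers} contains the construction and the proofs of Theorem~\ref{thm:main2} and Corollary~\ref{cor:degree}. Theorems~\ref{thm:lower} and~\ref{thm:plain} are proved in Section~\ref{sec:lower}.

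\paragraph*{Notation.}
Graphs and digraphs are finite and have no loops or parallel edges; digons are allowed. We write $v(\cdot)$, $e(\cdot)$ and $a(\cdot)$ for the numbers of vertices, edges and arcs. The \emph{biorientation} $\bivec{G}$ of a graph $G$ has a digon in place of each edge. A vertex set is \emph{acyclic}, or \emph{strongly connected}, if the subdigraph it induces is. Directed paths and cycles are called \emph{dipaths} and \emph{dicycles}. In a \emph{subdivision} of $F$, the vertices of $F$ are represented by distinct \emph{branch vertices} and its arcs by \emph{subdivision paths}. These are dipaths between the corresponding branch vertices, whose interiors are disjoint from each other and from the branch vertices. The treewidth $\tw(D)$ of a digraph is that of its underlying simple graph.

\section{Preliminaries}\label{sec:prelim}
A graph on at least $2p$ vertices is \emph{$p$-linked} if for all distinct vertices $s_1,\dots,s_p,t_1,\dots,t_p$ it has $p$ vertex-disjoint paths joining $s_i$ to $t_i$. We use the following two classical results.
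\begin{theorem}[Mader~\cite{Mader72}]\label{thm:conn}
Every graph of average degree at least $4\kappa$ has a $\kappa$-connected subgraph.
\end{theorem}
\begin{theorem}[Thomas and Wollan~\cite{TW}]\label{thm:linked}
Every $10p$-connected graph is $p$-linked.
\end{theorem}
For the lower bounds we need to know that an expander keeps a large $2$-edge-connected part after a few edges are deleted. For $E\subseteq E(G)$, the \emph{$E$-classes} are the vertex sets of the components of the graph obtained from $G-E$ by deleting all of its bridges.
\begin{lemma}\label{lem:giant}
Let $G$ be a $d$-regular graph on $n$ vertices with $h:=h(G)\ge4$, and let $E\subseteq E(G)$ satisfy $|E|<hn/32$. Then there is an $E$-class $X$ with $|X|>7n/8$. The graph $G_E:=G[X]-E$ is $2$-edge-connected and has more than $dn/4$ edges. If $E\subseteq E'$ and $|E'|<hn/32$, then $G_{E'}\subseteq G_E$.
\end{lemma}
\begin{proof}
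Let $y$ be the number of vertices lying in classes of size at most $n/2$. At least $hy/2$ edges of $G$ join distinct classes, and each of them is in $E$ or is a bridge of $G-E$. The bridges form a forest on the set of classes. There are at most $y+1$ classes, and so at most $y$ bridges. Therefore $|E|\ge hy/2-y\ge hy/4$, which gives $y<n/8$. The remaining $n-y$ vertices form a single class $X$.

The graph $G_E$ is $2$-edge-connected by the definition of the classes. Since $h\le d$, it has at least $dn/2-dy-|E|>dn/4$ edges. Finally, every $E'$-class lies inside an $E$-class, so the large $E'$-class lies inside $X$.
\end{proof}

\section{Forcing subdivisions with long paths}\label{sec:upper}
In this section we prove Theorem~\ref{thm:upper}. As in the work of M\'esz\'aros and Steiner~\cite{MS}, we pass to an undirected graph by contracting strongly connected sets. A contracted set cannot serve as a branch vertex of large degree, so we need many uncontracted vertices to survive, each attached to many of the sets. These come from the following lemma, whose proof adapts the alternating tree method of Haxell~\cite{Haxell}.

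\begin{lemma}\label{lem:block}
Let $q\ge1$ and $\dchi(D)>3q$. Then there are pairwise disjoint sets $U,T_1,\dots,T_q\subseteq V(D)$ such that $|T_1|+\dots+|T_q|<2|U|$, and for every $u\in U$ and every $i$ the digraph $D[T_i\cup\{u\}]$ has a dicycle through $u$.
\end{lemma}
\begin{proof}
After deleting vertices, we may assume that $D-r$ has an acyclic $3q$-coloring for some vertex $r$. Split the colors into three \emph{palettes} of $q$ colors each. Given a coloring $c$ of $D-r$, call a palette \emph{foreign} to a vertex $v\ne r$ if it does not contain $c(v)$. We declare the first two palettes foreign to $r$. Thus every vertex has exactly two foreign palettes.

A \emph{move} is a triple $(v,i,B)$ consisting of a vertex, a color and a vertex set. It represents the intention to give $v$ the color $i$ once the vertices of $B$ have lost that color. A \emph{plan} consists of a $3q$-coloring $c$ of $D-r$ and a possibly empty sequence of moves $(v_j,i_j,B_j)$, $1\le j\le s$, with the following properties, where $A_j:=\{r\}\cup B_1\cup\dots\cup B_j$.
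\begin{enumerate}[(P1)]
\item $v_j\in A_{j-1}$, and $i_j$ belongs to a palette foreign to $v_j$. Distinct moves with the same vertex have their colors in distinct palettes.
\item $B_j\subseteq c^{-1}(i_j)\setminus A_{j-1}$.
\item For every color $i$ and every $J\subseteq\{j: i_j=i\}$, the following set is acyclic:
$$Z(i,J):=\Big(c^{-1}(i)\setminus\bigcup_{j\in J}B_j\Big)\cup\{v_j:j\in J\}.$$
\end{enumerate}
The case $J=\emptyset$ of (P3) says that $c$ is acyclic. A plan with $s=0$ exists, and there are finitely many plans because $s\le 2v(D)$ by (P1). Choose a plan whose \emph{signature} $(|B_1|,\dots,|B_s|,\infty)$ is lexicographically minimal, and put $A:=A_s$.

\paragraph{Claim 1.} None of the sets $B_j$ is empty.
\begin{proof}
Suppose that $B_j=\emptyset$, and let $c'$ be obtained from $c$ by giving $v_j$ the color $i_j$. This coloring is acyclic, since $Z(i_j,\{j\})$ is. As $\dchi(D)>3q$, we have $v_j\neq r$, so $v_j\in B_\ell$ for some $\ell<j$.

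Consider $c'$ together with the first $\ell$ moves, with $B_\ell$ replaced by $B_\ell\setminus\{v_j\}$. Since $v_j\notin A_{\ell-1}$, the vertex $v_j$ differs from $v_1,\dots,v_\ell$ and lies in none of $B_1,\dots,B_{\ell-1}$. Hence (P1) and (P2) still hold. For $i\ne i_j$, each new set in (P3) is contained in the old set $Z(i,J)$. For $i=i_j$, it equals the old set $Z(i,J\cup\{j\})$. So we have a plan with a smaller signature, a contradiction.
\end{proof}

For a color $i$, put $T_i:=(A\cap c^{-1}(i))\cup\{v_j:i_j=i\}$. Call a pair $(u,P)$ \emph{unused} if $u\in A$, the palette $P$ is foreign to $u$, and no move has vertex $u$ and a color in $P$.

\paragraph{Claim 2.} If $(u,P)$ is unused and $i\in P$, then $D[T_i\cup\{u\}]$ has a dicycle through $u$.
\begin{proof}
Suppose not, and append the move $(u,i,c^{-1}(i)\setminus A)$ to the plan. Properties (P1) and (P2) are clear. For every $J\subseteq\{j\le s:i_j=i\}$ we have
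$$Z(i,J\cup\{s+1\})\subseteq \big(Z(i,J)\cap T_i\big)\cup\{u\}.$$
This set has no dicycle avoiding $u$, by (P3) for the old plan, and no dicycle through $u$, by assumption. We obtain a plan with a smaller signature, a contradiction.
\end{proof}

The sets $B_j$ are pairwise disjoint by (P2), so Claim 1 gives $s<|A|$. The number of unused pairs is therefore $2|A|-s>|A|$. Hence there is a palette $P$ for which the set $U:=\{u: (u,P)\text{ is unused}\}$ has more than $|A|/3$ elements.

By (P1), a vertex has at most one move with a color in $P$, and it has none if its own color is in $P$. So the $q$ sets $T_i$, $i\in P$, are pairwise disjoint subsets of $A\setminus U$. Their total size is at most $|A|-|U|<2|U|$, and Claim 2 completes the proof.
\end{proof}

Say that a vertex $u$ is \emph{attached} to a set $X\not\ni u$ if it has both an out-neighbor and an in-neighbor in $X$. We now spend some vertices of $U$ on making the sets $T_i$ strongly connected where it matters. The count is similar to the one used by Duchet and Meyniel~\cite{DM} for connected dominating sets.

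\begin{lemma}\label{lem:parts}
Let $d\ge1$ and $\dchi(D)>6d$. Then there are a set $W\subseteq V(D)$ and a family $\mathcal X$ of pairwise disjoint strongly connected subsets of $V(D)\setminus W$ such that $|\mathcal X|<|W|$ and every vertex of $W$ is attached to at least $d$ members of $\mathcal X$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:block} with $q=2d$, and let $T_1,\dots,T_d$ be the $d$ smallest of the resulting sets. Then $\sum_{i\le d}|T_i|<|U|$. Choose pairwise disjoint sets $R_1,\dots,R_d\subseteq U$ of maximum total size such that, for each $i$, the digraph $D[T_i\cup R_i]$ has at most $|T_i|-|R_i|$ strong components. Such a choice exists, as the empty sets qualify.

Let $W:=U\setminus\bigcup_iR_i$, and let $\mathcal X$ consist of the vertex sets of the strong components of the $d$ digraphs $D[T_i\cup R_i]$. Then
$$|\mathcal X|\le\sum_{i\le d}\big(|T_i|-|R_i|\big)<|U|-\sum_{i\le d}|R_i|=|W|.$$

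Let $u\in W$ and $i\le d$, and let $C$ be a dicycle through $u$ in $D[T_i\cup\{u\}]$. If $C-u$ met two strong components of $D[T_i\cup R_i]$, then adding $u$ to $R_i$ would decrease the number of strong components, contrary to maximality. So $C-u$ lies in one strong component, and $u$ is attached to it. The components obtained for different $i$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $n:=v(F)$, $m:=a(F)$ and $\kappa:=n+32m$. We may assume that $m\ge1$. Let $D$ have digirth at least $k$ and $\dchi(D)>24\kappa$, and take $W$ and $\mathcal X$ from Lemma~\ref{lem:parts} with $d=4\kappa$. Form the bipartite graph on $W\cup\mathcal X$ in which each vertex is joined to the sets it is attached to. It has at least $4\kappa|W|$ edges and fewer than $2|W|$ vertices. By Theorem~\ref{thm:conn} it has a $\kappa$-connected subgraph $\Gamma$.

A \emph{hop} is a path $(y,X,z)$ in $\Gamma$ with $y,z\in W$ and $X\in\mathcal X$. Since $X$ is strongly connected, $D$ has a dipath from $y$ to $z$ whose interior is non-empty and contained in $X$. Fix one such dipath for each hop. Call the hop \emph{long} if this dipath has length at least $k/2$. The dipaths of $(y,X,z)$ and $(z,X,y)$ together form a closed directed walk, which contains a dicycle. So at least one of these two hops is long.

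The graph $\Gamma$ has minimum degree at least $\kappa\ge n+8m$. We can therefore greedily choose the following vertices of $\Gamma$, all distinct:
\begin{itemize}
\item a vertex $u_v\in W$ for each $v\in V(F)$;
\item for each arc $e=(v,w)$ of $F$, a neighbor $X_e^+$ of $u_v$ and a neighbor $X_e^-$ of $u_w$;
\item for each arc $e$ of $F$, two long hops $(y_e,X_e,z_e)$ and $(y'_e,X'_e,z'_e)$.
\end{itemize}
Delete the $n+2m$ vertices $u_v$, $X_e$, $X'_e$ from $\Gamma$. What remains is $30m$-connected, and so $3m$-linked by Theorem~\ref{thm:linked}. Join the pairs $(X_e^+,y_e)$, $(z_e,y'_e)$ and $(z'_e,X_e^-)$, for all arcs $e$, by vertex-disjoint paths.

For each arc $e=(v,w)$ this yields a path in $\Gamma$ from $u_v$ to $u_w$ which traverses both long hops of $e$ in the chosen direction. The interiors of these $m$ paths are disjoint from each other and from the vertices $u_v$. Each path is a concatenation of hops, and we replace each hop by its dipath in $D$. The members of $\mathcal X$ are disjoint from each other and from $W$, and each is used at most once. We thus obtain a subdivision of $F$ in $D$. Each of its paths contains the dipaths of two long hops, and so has length at least $k$.
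\end{proof}

\section{Digraphs of large digirth and small treewidth}\label{sec:towers}
Digraphs of large digirth and large dichromatic number were first obtained probabilistically by Bokal, Fijav\v{z}, Juvan, Kayll and Mohar~\cite{BFJKM}, and Severino~\cite{Severino} gave a recursive construction. Ours is also recursive. It branches over the choices that a coloring can make, in the spirit of the triangle-free graphs of bounded treewidth of Dvo\v{r}\'ak and Kawarabayashi~\cite{DK}.

Fix $g\ge1$ and graphs $H_2,\dots,H_K$ with $\chi(H_j)\ge j$, each with a linear order on its vertices.

\begin{definition}\label{def:towers}
The digraph $D_1$ is a single vertex. For $2\le j\le K$, the digraph $D_j$ is built as follows. Start with $H_j$, with every edge directed from its smaller to its larger end, and call this the \emph{base}. For each arc $(a,b)$ of the base add a \emph{tower} with \emph{target} $a$. The tower consists of new disjoint copies of $D_{j-1}$, called \emph{cells}, arranged in layers $1,\dots,g$.
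\begin{itemize}
\item Layer $1$ has one cell, whose \emph{parent} is $b$.
\item For $i<g$ and each vertex $p$ in layer $i$, layer $i+1$ has one cell whose \emph{parent} is $p$.
\item There is an arc from the parent of each cell to every vertex of that cell.
\item There is an arc from every vertex in layer $g$ to the target $a$.
\end{itemize}
\end{definition}

Note that every arc between distinct cells stays in one tower and goes from one layer to the next. Hence every strongly connected subdigraph of $D_j$ avoiding the base lies in a single cell.

\begin{lemma}\label{lem:basic}
The digraph $D_j$ has digirth at least $g$, and $\dchi(D_j)\ge j$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=1$ being trivial. The base is acyclic. So a dicycle that does not lie in one cell meets both the base and a tower, and therefore passes through all $g$ layers of that tower. This proves the first statement.

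Suppose that $D_j$ has an acyclic $(j-1)$-coloring. As $\chi(H_j)\ge j$, some arc $(a,b)$ of the base has both ends of the same color $\gamma$. By induction, every cell uses all $j-1$ colors. Put $p_0:=b$, and for $i=1,\dots,g$ let $p_i$ be a vertex of color $\gamma$ in the cell with parent $p_{i-1}$ in the tower of $(a,b)$. Then $a,p_0,p_1,\dots,p_g,a$ is a monochromatic dicycle, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tw}
If $H_j=K_j$ for all $j$, then $\tw(D_j)\le 2(j-1)$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=1$ being trivial. Take one bag consisting of the $j$ vertices of the base. For each cell, with parent $p$ and target $a$, take a tree-decomposition of width at most $2(j-2)$ and add $p$ and $a$ to all of its bags. If the cell is in layer $1$, join one of its bags to the base bag. Otherwise, join one of its bags to a bag containing $p$ in the decomposition of the cell that contains $p$. In both cases the latter bag contains $p$ and $a$. The result is a tree-decomposition of $D_j$ of width at most $2(j-1)$.
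\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $D$ have no digons and treewidth less than $2k$. Every non-empty subdigraph of $D$ has a vertex $v$ with at most $2k-1$ neighbors, and so with at most $k-1$ out-neighbors or at most $k-1$ in-neighbors. An acyclic $k$-coloring of the rest of the subdigraph extends to $v$ by a color missing on that side. By induction, $\dchi(D)\le k$.

By Lemmas~\ref{lem:basic} and~\ref{lem:tw}, the digraph $D_{k+1}$ built from complete graphs has digirth at least $g$, dichromatic number at least $k+1$ and treewidth at most $2k$. The previous paragraph, applied with $k$ and with $k+1$, shows that the last two bounds are equalities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Let $H_j=K_j$ for all $j$.

(i) We may assume that $\tw(F)\ge1$. Put $j:=\lceil\tw(F)/2\rceil$. Then $\tw(D_j)\le 2(j-1)<\tw(F)$. Treewidth does not increase under taking minors, so $D_j$ contains no subdivision of $F$, and $\madg{g}(F)>j$. Cubic expanders have linear treewidth~\cite{GM}, and the matching upper bound follows from Theorem~\ref{thm:upper} with $k=1$.

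(ii) Let $L_j$ be the largest number of edges of a path whose biorientation has a subdivision in $D_j$, so $L_1=0$. Such a subdivision is a chain of $L_j$ dicycles in which only consecutive dicycles intersect. Discard those which meet the base of $D_j$. Each of the $j$ base vertices discards at most one dicycle or two consecutive ones. So at least $L_j-2j$ dicycles remain, and they form at most $j+1$ chains. Each of these chains is strongly connected and avoids the base, and so lies in a cell.

Hence $L_j\le(j+1)L_{j-1}+2j$, that is, $L_j+2\le(j+1)(L_{j-1}+2)$. It follows that $L_K\le (K+1)!-2<e(P)$, so $D_K$ contains no subdivision of $\bivec{P}$.
\end{proof}

\section{Subdivisions of expanders and complete digraphs}\label{sec:lower}
In this section we prove Theorems~\ref{thm:lower} and~\ref{thm:plain}. Treewidth alone would only give lower bounds linear in $t$ for $\bivec{K}_t$. The additional gain comes from the fact that a cell has one entrance and one exit, and that these are \emph{different} vertices. As a result, almost all of a well-connected subdivision is confined to one copy of some $D_j$, with its branch vertices in the base. Throughout, $H_2,\dots,H_K$ are arbitrary graphs as in Definition~\ref{def:towers}.

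\begin{lemma}\label{lem:step}
Let $G$ be a $2$-edge-connected graph, let $j\ge2$, and let $S\subseteq D_j$ be a subdivision of $\bivec{G}$. Then either all branch vertices of $S$ lie in the base, or some cell contains all branch vertices and all but at most one of the subdivision paths.
\end{lemma}
\begin{proof}
Suppose that some cell contains a branch vertex, and choose such a cell $Y$ whose layer has the largest index. Let $p$ be its parent and $a$ the target of its tower. Note that $p\ne a$. Let $Q$ be the smallest vertex set that contains $Y$ and every cell whose parent is in $Q$. By the choice of $Y$, all branch vertices in $Q$ lie in $Y$. Moreover $p,a\notin Q$, every arc entering $Q$ has tail $p$, and every arc leaving $Q$ has head $a$.

Identify $V(G)$ with the set of branch vertices, and suppose that one of them is outside $Q$. As $G$ is $2$-edge-connected, it has distinct edges $x_1y_1$ and $x_2y_2$ with $x_1,x_2\in Q$ and $y_1,y_2\notin Q$. The subdivision paths from $y_1$ to $x_1$ and from $y_2$ to $x_2$ both contain $p$. So $p$ is an end of both, which means that $p=y_1=y_2$. In the same way, the paths from $x_1$ to $y_1$ and from $x_2$ to $y_2$ both contain $a$, so $a=y_1=y_2$. This contradicts $p\ne a$.

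Thus all branch vertices lie in $Y$. A subdivision path which leaves $Y$ must return through $p$. Since $p$ is not a branch vertex, at most one path does so.
\end{proof}

We now iterate Lemma~\ref{lem:step}, using the graphs $G_E$ of Lemma~\ref{lem:giant}.

\begin{lemma}\label{lem:local}
Let $G$ be a regular graph on $n$ vertices with $h:=h(G)\ge4$, let $K\le\lceil hn/32\rceil$, and let $S\subseteq D_K$ be a subdivision of $\bivec{G}$. Then there are $2\le j\le K$, a copy of $D_j$ in $D_K$ with base $B$, and a set $E\subseteq E(G)$ with $|E|<K$, such that the following hold.
\begin{enumerate}[(a)]
\item All branch vertices corresponding to $G_E$ lie in $B$.
\item For every edge $xy$ of $G_E$ with $x<y$ in $B$, the subdivision path from $x$ to $y$ is an arc of $B$ or has an internal vertex in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The graph $G_E$ is defined whenever $|E|\le K-1$. Let $S_E\subseteq S$ be the corresponding subdivision of its biorientation. Choose $j\ge1$ minimal such that some copy of $D_j$ in $D_K$ contains $S_E$ for some $E$ with $|E|\le K-j$. This is possible, as $j=K$ and $E=\emptyset$ qualify. We have $j\ge2$ because $G_E$ has more than one vertex.

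Suppose that (a) fails. By Lemma~\ref{lem:step}, there is an edge $e$ of $G_E$ such that some cell contains all of $S_E$, except possibly for a path corresponding to $e$. Put $E':=E\cup\{e\}$. By Lemma~\ref{lem:giant} we have $G_{E'}\subseteq G_E-e$, so this cell contains $S_{E'}$. As the cell is a copy of $D_{j-1}$ and $|E'|\le K-(j-1)$, this contradicts the minimality of $j$.

For (b), note that the path from $x$ to $y$ lies in our copy of $D_j$. Suppose that it is not an arc of $B$ and has no internal vertex in $B$. Then it leaves $x$ into the tower of some arc $(a,x)$ of $B$, and it can return to $B$ only at the target $a$. Hence $y=a<x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G$ be $d$-regular and put $h:=h(G)$. Take $K:=\lceil hn/32\rceil$ and $H_j=K_j$ for all $j$. By Lemma~\ref{lem:basic}, it suffices to show that $D_K$ contains no subdivision of $\bivec{G}$ whose paths all have length at least $2$.

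Given such a subdivision, apply Lemma~\ref{lem:local}. By (b), every edge of $G_E$ has a subdivision path with an internal vertex in $B$. These vertices are distinct for distinct edges. Using Lemma~\ref{lem:giant}, we obtain
$$\frac{hn}{4}\le\frac{dn}{4}<e(G_E)\le v(B)\le K<\frac{hn}{32}+1.$$
This is impossible, since $hn\ge20$.
\end{proof}

For Theorem~\ref{thm:plain} the arcs of the base are allowed as subdivision paths, so we choose a base in which many of them are missing. This is the idea of Erd\H{o}s and Fajtlowicz~\cite{EF}.

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
Put $N:=\lfloor t^2/100\rfloor$ and $K:=\lceil t^2/(700\log_2t)\rceil$. For large $t$, the random graph $H=G(N,1/2)$ has both of the following properties with high probability.
\begin{itemize}
\item Its independence number is at most $3\log_2N\le6\log_2t$. In particular, $\chi(H)\ge K$.
\item Every set of $s\ge t/2$ vertices contains at least $s^2/5$ non-adjacent pairs.
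\end{itemize}
The first is the usual first moment estimate. For the second, the Chernoff bound shows that a fixed set of $s$ vertices fails with probability $e^{-\Omega(s^2)}$, while there are only $e^{O(s\log t)}$ such sets.

Fix such a graph $H$, and build $D_K$ with $H_j=H$ for all $j$. Suppose that $D_K$ contains a subdivision of $\bivec{K}_t$. Since $K\le t^2/64$, we may apply Lemma~\ref{lem:local} with $G=K_t$. The graph $G_E$ has more than $7t/8$ vertices, and it is complete apart from fewer than $K$ edges. Hence at least
$$\frac15\left(\frac{7t}{8}\right)^2-K>N$$
of its edges join vertices that are non-adjacent in $B$. By (b), each of these edges accounts for a different vertex of $B$. This is impossible, as $v(B)=N$. By Lemma~\ref{lem:basic}, we conclude that $\madg{g}(\bivec{K}_t)>K$.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:open}
Since $\mad(F)\ge v(F)$, Theorem~\ref{thm:upper} confirms Conjecture~\ref{conj:free} up to a constant factor for all digraphs of bounded average degree. For a symmetric digraph $F$ with $m\ge2$ arcs, it was shown in~\cite{GSS} that $\mad(F)=\Omega(m/\log m)$. For these digraphs the conjecture therefore holds up to a factor of $O(\log m)$.

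This logarithm is the same one that remains in the Mader number of complete digraphs. Indeed, Theorem~\ref{thm:main1} has the following immediate consequence.
\begin{corollary}\label{cor:dichotomy}
If Conjecture~\ref{conj:free} is true, then $\mad(\bivec{K}_t)=\Theta(t^2)$.
\end{corollary}
So Conjecture~\ref{conj:free} and the directed analogue of the theorem of Liu and Luo cannot both hold. We expect the latter to be the true one, but we have not been able to prove even the bound $o(t^2)$.
\begin{conjecture}
$\mad(\bivec{K}_t)=O(t^2/\log t)$.
\end{conjecture}

Theorem~\ref{thm:upper} is sharp for expanders, but for digraphs with small separators our bounds are far apart. The simplest case is the bioriented path on $n$ vertices. Corollary~\ref{cor:degree} gives a lower bound of $\Omega(\log n/\log\log n)$ at every digirth, while its ordinary Mader number is $n$~\cite{GSS}.
\begin{problem}
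What is the order of magnitude of $\lim_{g\to\infty}\madg{g}(\bivec{P})$, where $P$ is the path on $n$ vertices?
\end{problem}

Finally, the digraphs $D_j$ have many short cycles that are not directed. It remains possible that Theorem~\ref{thm:madergirth} has a directed counterpart under a stronger hypothesis.
\begin{problem}
Does Conjecture~\ref{conj:degree} become true if digirth is replaced by the girth of the underlying multigraph?
\end{problem}

\end{document}
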